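\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{The cubic form of a K\"ahler threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Q{\text{\bf Q}}
\def\R{\text{\bf R}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\Re{\operatorname{Re}}
\def\arrow{\rightarrow}
\def\qed{\ QED }

\begin{document}
\maketitle

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

A compact K\"ahler manifold $X$ of dimension $d$ determines a form
$v\mapsto v^d$ on $H^2(X,\R)$, its ``cup form.'' We call the restriction
to $H^{1,1}(X,\R)$ the ``intersection form.'' By the Hodge index theorem,
the intersection form has nonempty index cone: at some point it is
positive and its Hessian is Lorentzian. Are there any other restrictions?
Okonek and van de Ven studied this problem for threefolds \cite{OV},
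and Wilson approached it through the curvature of the K\"ahler moduli
space \cite{Wilson}. Totaro wrote down forms which would be excluded if
that curvature were always nonpositive \cite{Totaro}. But Wilson later
found threefolds for which it is positive (\cite{WilsonS}, section 0).
As far as I know, it has remained possible that every rational cubic
form with nonempty index cone is, over $\R$, the cup form of a projective
threefold.

We show that this is false, and we find the exact answer for irreducible
forms in three variables. Let $S$ and $T$ be the Aronhold invariants of
a ternary cubic, normalized as in section \ref{conventions}. We prove
that {\it the intersection form of a compact K\"ahler threefold with
$h^{1,1}=3$ satisfies}
$$S\geq 0\quad\text{or}\quad T>0$$
(Theorem \ref{inequality}). For example, no K\"ahler threefold has cup form
$$x^3+y^3+z^3+3xyz$$
in any real basis of $H^2$, although the Hodge index theorem allows it.
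Conversely, {\it an irreducible real ternary cubic is the cup form of a
K\"ahler threefold if and only if it satisfies this inequality and can
be defined over $\Q$} (Theorem \ref{classification}). In the Hesse pencil
$x^3+y^3+z^3+6mxyz$, the inequality removes exactly the interval
$(\sqrt3-1)/2\leq m<1$.

The inequality comes from a condition on the intersection form which
holds for every value of $h^{1,1}$ (Theorem \ref{big}). With it we show
that for each $n\geq 3$, a nonempty open set of cubic forms on $\R^n$ with
nonempty index cone contains no cup form or intersection form of a
K\"ahler threefold (Theorem \ref{open}). The bound $n\geq 3$ is optimal.
Also, in each complex dimension at least 3 there is a simply connected
closed manifold whose cohomology satisfies the hard Lefschetz theorem and
the Hodge-Riemann relations, but whose real cup form is not that of any
K\"ahler manifold (Theorem \ref{higher}). Voisin found a rational
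cohomology algebra which has a polarized Hodge structure and does not come
from a K\"ahler manifold (\cite{Voisin}, Theorem 4.1). Her example does
come from a K\"ahler manifold after tensoring with $\R$.

The closest earlier work is Wilson's paper on Calabi-Yau threefolds with
$b_2=3$ \cite{WilsonCY}. Suppose that the cubic curve is smooth with
irreducible Hessian, and that there is no rigid non-movable surface $E$
with $E^3>0$. Wilson shows that the real curve must then have two
components. We use his idea of playing the index of the Hessian at classes
of surfaces and at movable classes against a criterion for a class to be
effective. His criterion depends on the Calabi-Yau condition. Ours applies
the Hodge index theorem to the movable curves of
Boucksom-Demailly-P\u{a}un-Peternell \cite{BDPP}, and needs no
assumption on the canonical bundle or on the surfaces in $X$.

\section{Conventions}
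\label{conventions}

Let $f$ be a cubic form on a real vector space. We write $uvw$ for the
symmetric trilinear form with $v^3=f(v)$, and $Q_v$ for the quadratic form
$u\mapsto vu^2$. Thus $Q_v$ is $1/6$ of the Hessian of $f$ at $v$. The
{\it index cone }consists of the $v$ with $v^3>0$ and $Q_v$ nondegenerate
of signature $(1,*)$. Forms are {\it equivalent }if they differ by a real
linear change of coordinates. In formulas for $Q_v$, the coordinates of
$u$ carry primes.

For a compact K\"ahler manifold $X$, the circle acts on $H^2(X,\R)$, with
weight $p-q$ on $H^{p,q}$, and preserves the cup form. If this action is
trivial, then $H^2=H^{1,1}$, and $X$ is projective by Kodaira's theorem.
That happens if the cup form is a nonsingular cubic, since such a form has
finitely many automorphisms. It also happens if the cup form is an
irreducible ternary cubic, since otherwise the form would vanish on the
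real plane underlying $H^{2,0}\oplus H^{0,2}$.

We normalize the invariants of degrees 4 and 6 of a ternary cubic so that
$x^3+y^3+z^3+6mxyz$ has
$$S=m^4-m,\qquad T=1-20m^3-8m^6.$$
This $S$ is the one in \cite{Wilson} and \cite{Totaro}. A change of
coordinates $A$ multiplies $S$ and $T$ by $\det(A)^4$ and $\det(A)^6$, and
so their signs depend only on the equivalence class. An irreducible real
cubic curve has a real flex, and so its equation is equivalent to a
Weierstrass form
$$W_{p,q}=y^3+3px^2y+qx^3-3xz^2,\qquad S=-p,\quad T=-4q.$$
More generally, the form $a_0x^3+3a_1x^2y+3a_2xy^2+a_3y^3-3xz^2+cz^3$ has
\begin{equation}
\label{ST}
S=a_2^2-a_1a_3,\qquad T=c^2\Delta-4(a_0a_3^2-3a_1a_2a_3+2a_2^3).
\end{equation}
Here $\Delta$ is the discriminant of the part in $x$ and $y$, normalized
to be 1 for $x^3+y^3$. To check this, note that every monomial of $S$ has
weight 4 in $z$, and every monomial of $T$ has weight 6. So $S$ does not
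involve $c$, and $T$ is the sum of its value at $c=0$ and its value with the
term $-3xz^2$ omitted. The latter is $c^2\Delta$. The case $c=0$ reduces
to $W_{p,q}$ by completing the cube in $y$.

\section{Big classes and the Hessian}
\label{sectbig}

Let $\Lambda=\Lambda(f)$ be the closed set of all $v$ such that $Q_v$ has
at most one positive eigenvalue. For $\omega$ in the index cone, define
\begin{align*}
\Lambda_\omega&=\{v\in\Lambda: v\omega^2>0\},\\
\Lambda_\omega^+&=\{v\in\Lambda_\omega: v^2\omega\geq 0,\text{ and }
v+t\omega\in\Lambda\text{ for all }t\geq 0\}.
\end{align*}
Since $Q_\omega$ is Lorentzian, the slice $v\omega^2=1$ of
$\Lambda_\omega^+$ is compact. These sets depend only on $f$ and $\omega$.

We use two facts about a compact K\"ahler threefold $X$. A {\it modification
}will mean a bimeromorphic morphism $\pi:Y\arrow X$ from a compact K\"ahler
manifold. The big cone in $H^{1,1}(X,\R)$ is the interior of the
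pseudo-effective cone.

(A) If $\beta$ is big, then on some modification, $\pi^*\beta$ is the sum
of a K\"ahler class and the class of an effective real divisor
(\cite{DP}, \cite{Boucksom}).

(B) If $A_1A_2\,\pi^*\beta\geq 0$ for all modifications $\pi:Y\arrow X$ and
all K\"ahler classes $A_1,A_2$ on $Y$, then $\beta$ is pseudo-effective.

When $h^{2,0}(X)=0$, (B) is proved in \cite{BDPP}, and that case suffices
for all our results on cup forms. Witt Nystr\"om proved (B) for all
projective $X$ \cite{WN}. Only our statements about $H^{1,1}$ of
non-projective threefolds need the general case, which is in Tosatti's
recent preprint \cite{Tosatti}.

\begin{theorem}
\label{big}
Let $f$ be the intersection form of a compact K\"ahler threefold $X$, and
let $\omega$ be a K\"ahler class. Suppose that $\beta\in H^{1,1}(X,\R)$
satisfies
$$\beta^2v>0\quad\text{and}\quad\beta\omega v>0
\qquad\text{for all }v\in\Lambda_\omega^+.$$
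Then $\beta$ is big. Every big class is a nonnegative combination of
elements of $\Lambda_\omega^+$ and classes of prime divisors, and the latter
lie in $\Lambda_\omega$. In particular, $\beta$ is in the interior of the
convex cone generated by $\Lambda_\omega$.
\end{theorem}

{\bf Proof. }For a prime divisor $D$, the form $Q_D$ is the pullback of the
intersection form on $H^{1,1}$ of a resolution of $D$. So $D\in\Lambda$ by
the Hodge index theorem, and clearly $D\omega^2>0$.

Next, let $A$ be a K\"ahler class on a modification $\pi:Y\arrow X$. We
claim that $v=\pi_*A$ is in $\Lambda_\omega^+$. We have
$Q_v(u)=A(\pi^*u)^2$, and so $v\in\Lambda_\omega$, by the Hodge index
theorem on $Y$. The same applies to $v+t\omega=\pi_*(A+t\pi^*\omega)$ for
$t\geq 0$. Write $A=\pi^*v+R$, so that $\pi_*R=0$. Then
$$0<A^2\pi^*\omega=v^2\omega+R^2\pi^*\omega.$$
Since $\pi^*\omega$ is a limit of K\"ahler classes, the form
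$Q_{\pi^*\omega}$ on $H^{1,1}(Y,\R)$ has at most one positive eigenvalue. It
is positive on $\pi^*\omega$, and $R$ is orthogonal to $\pi^*\omega$. So
$R^2\pi^*\omega\leq 0$. Hence $v^2\omega>0$, which proves the claim.
The statement about big classes follows by pushing forward (A).

Now let $A_1,A_2$ be K\"ahler classes on $Y$, and apply the hypothesis to
$v=\pi_*A_1$. For the Lorentzian form $Q_{A_1}$, the three vectors
$\pi^*\omega$, $\pi^*\beta$, $A_2$ have positive square, and the first has
positive inner product with the other two. So all three lie in the same
component of the positive cone, and $A_1A_2\,\pi^*\beta>0$. By (B), $\beta$
is pseudo-effective. The hypothesis is an open condition on $\beta$, by
compactness of the slice of $\Lambda_\omega^+$. So $\beta$ is big. \qed

\section{An inequality for ternary cubics}

\begin{theorem}
\label{inequality}
The intersection form of a compact K\"ahler threefold with $h^{1,1}=3$ has
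$S\geq 0$ or $T>0$.
\end{theorem}

{\bf Proof. }Suppose that $S<0$ and $T\leq 0$, and let $\omega$ be a K\"ahler
class. We first choose coordinates adapted to $\omega$.

The form $-Q_\omega$ is positive definite on the plane $\{v:\omega^2v=0\}$.
Let $\alpha,R$ be an orthonormal basis of this plane. Rotating the basis
through the angle $\pi$ changes the sign of $\alpha^2R$, and so we can
arrange that $\alpha^2R=0$. Then $Q_R$ vanishes on the plane $\Pi$ spanned
by $\omega$ and $\alpha$. Therefore
$$f(v+zR)=f_0(v)-3\ell(v)z^2+cz^3\qquad (v\in\Pi),$$
where $\ell$ is linear and $\ell(\omega)>0$.

Let $\eta$ span the kernel of $\ell$. By (\ref{ST}), $S$ has the sign of
$-\det(Q_\eta|_\Pi)$. So we can take $Q_\eta$ to be positive definite on
$\Pi$, after changing the sign of $\eta$ if necessary. Diagonalize $Q_\eta$
and $Q_\omega$ simultaneously on $\Pi$. Since $\eta$ and $\omega$ span $\Pi$,
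this diagonalizes $Q_v|_\Pi$ for every $v\in\Pi$. So $f_0=x^3+y^3$ in
suitable coordinates. Both coordinates of $\eta$ are positive, while those
of $\omega$ have opposite signs and $\omega^3>0$. After possibly exchanging
$x$ and $y$, and scaling $\omega$ and $z$, we get
$$f=x^3+y^3-3(wx-y)z^2+cz^3,\qquad \omega=(1,-u,0),$$
with $w>0$ and $0<u<1$. Applying (\ref{ST}) in the coordinates
$(wx-y,x,z)$ gives
$$S=-w,\qquad T=c^2-4(w^3-1).$$
Since $T\leq 0$, we have $w\geq 1$.

We claim that $y\leq 0$ on $\Lambda_\omega$. If not, there is a point
$v=(-a,1,z)$ in $\Lambda_\omega$. We have $v\omega^2=u^2-a>0$, and so $a<1$.
Also,
$$Q_v=(y'+zz')^2+\big[-ax'^2-2wzx'z'+(1+aw+cz-z^2)z'^2\big].$$
The binary form in brackets must be negative semidefinite, and so
$a\geq 0$. If $a=0$, then semidefiniteness forces $z=0$, and the bracket is
$z'^2$, a contradiction. If $a>0$, the maximum of the bracket on the line
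$z'=1$ is
$$(w^2/a-1)z^2+cz+(1+aw).$$
This polynomial in $z$ has positive leading coefficient, and its
discriminant is
$$c^2-4(w^2/a-1)(1+aw)=T-4w(w-a^2)/a<0.$$
So it is positive, again a contradiction. This proves the claim.

Thus every $v=(x,y,z)$ in $\Lambda_\omega$ has $y\leq 0$ and $x+u^2y>0$, and
hence $x>0$. For $\beta=(1,0,0)$ we have $\beta^2v=\beta\omega v=x$. By
Theorem \ref{big}, $\beta$ is in the interior of the half-space $y\leq 0$,
which is false. \qed

The form $x^3+y^3+z^3+3xyz$ has $S=-7/16$ and $T=-13/8$, and so it is
excluded. Its index cone contains $(2,-1,-1)$.

Theorem \ref{inequality} also says something about the K\"ahler moduli space
in any dimension. This is the hypersurface $\{f=1\}$ in the K\"ahler cone,
with Wilson's metric $-\omega^{d-2}L_1L_2$ at the point $\omega$.

\begin{corollary}
Let $X$ be a smooth projective variety of dimension $d\geq 3$ with
$h^{1,1}=3$, and let $\omega$ be the class of an ample divisor. If the
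K\"ahler moduli space has curvature less than $-d^2/4$ on the ray through
$\omega$, then the cubic form $v\mapsto\omega^{d-3}v^3$ has $T>0$.
\end{corollary}

{\bf Proof. }By Totaro's formula (\cite{Totaro}, Theorem 3.1), the curvature
is less than $-d^2/4$ exactly when this cubic has $S<0$. By the Lefschetz
hyperplane theorem, the cubic is a positive multiple of the intersection
form of a complete intersection threefold in $X$. \qed

\section{Threefolds with $b_2=3$}

We now show that Theorem \ref{inequality} is sharp. The examples are
blow-ups along a curve whose normal bundle has degree zero, which gives the
Weierstrass shape. We need to prescribe rational parameters freely, and for
that we use cyclic coverings in the manner of Bloch and Gieseker \cite{BG}.

\begin{lemma}
\label{construct}
Let $d_1,d_2,d_3,k$ be positive rational numbers with $k>d_0:=\max d_i$. Put
$$\mu=k/(d_1d_2d_3),\qquad \nu=d_1+d_2+d_3-k.$$
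Suppose that either

(a) $d_0<\nu+1$, or

(b) $-2<\nu<0$ and $(\nu+3)d_0<k$.

\noindent
Then there is a smooth projective threefold with $b_2=3$ whose cup form is
equivalent to
$$F_{\mu,\nu}=\mu s^3-3st^2+\nu t^3-3(s+t)z^2.$$
\end{lemma}

{\bf Proof. }Let $\kappa=\nu+2>0$, and choose an integer $N>0$ such that
$Nd_i$ and $N\nu/2$ are integers. In a rational vector space with basis
$h,\delta$, let $M$ be the lattice generated by $h/N$, $\delta$ and
$\kappa\delta$. Let the torus $G$ with character group $M$ act on $\C^6$, with
coordinates and weights
$$u_1,u_2:\ h/N,\qquad \xi_i:\ d_ih-\delta\quad(i=1,2,3),\qquad
e:\ \kappa\delta.$$
Let $U$ be the open set where $(u,e)\neq 0$ and $\xi\neq 0$. Then $P=U/G$ is a
projective toric fourfold with quotient singularities. The classes
$h,\delta$ form a basis of $H^2(P,\Q)$, and the nef cone is spanned by $h$ and
$d_0h-\delta$. We have the relations
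\begin{equation}
\label{relations}
h^2\delta=0,\qquad (d_1h-\delta)(d_2h-\delta)(d_3h-\delta)=0.
\end{equation}
Put $\zeta=kh-\delta$ and $\gamma=(\nu+1)h-\delta$. The class $\zeta$ is ample.
In case (a), so is $\gamma$. In case (b), so is $\zeta-\kappa\delta$.

In case (b), also choose general binary forms $a_i(u)$, $b_i(u)$ of weight
$(d_i-\nu/2)h$, for $i=1,2,3$. The vectors $a(u),b(u)\in\C^3$ are then
independent for every $u\neq 0$. The determinant $J=\det(\xi,a,b)$ has weight
$\zeta$, and $\{e=J=0\}$ is smooth of codimension 2 in $U$.

{\it The covering. }Let $\Theta$ be a finite set of ample elements which
generates $M$ and includes the ample classes just listed. Choose $m$ such that
$m\theta$ is very ample on $P$ for all $\theta\in\Theta$. For each $\theta$,
adjoin five new variables $v$ of weight $\theta$, each with an equation
$v^m=g$, where $g(u,\xi,e)$ is a general polynomial of weight $m\theta$. This
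defines a finite covering $\widetilde U\arrow U$. By Bertini's theorem,
$\widetilde U$ is smooth, and so are its subschemes $\{e=0\}$ and, in case (b),
$\{e=J=0\}$. At most four of the $g$'s vanish at any point. So at each point of
$\widetilde U$, for each $\theta\in\Theta$, some new variable of weight $\theta$
is nonzero. It follows that $G$ acts freely. Thus $Y=\widetilde U/G$ is smooth
and finite over $P$, every element of $M$ gives a line bundle on $Y$, and
those in $\Theta$ are basepoint-free.

Adjoin the variables one at a time. Each step is a finite map between
projective fourfolds with quotient singularities, and is bijective over the
ample divisor $\{g=0\}$. The Lefschetz hyperplane theorem holds rationally for
such varieties. Applied to the source and the target, it shows that each step
is an isomorphism on $H^i(\ \cdot\ ,\Q)$ for $i\leq 2$. So $Y$ is connected,
with $b_2(Y)=2$. In the same way, the smooth threefold $Y_0=\{e=0\}\subset Y$
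is connected.

{\it The threefold and the curve. }We next find a smooth threefold
$X_0\subset Y$ of class $\zeta$ such that $D=X_0\cap Y_0$ is smooth and
$\gamma|_D$ is basepoint-free. In case (a), take a general member of
$|\zeta|$. In case (b), take
$$X_0=\{J+e\varphi=0\},$$
where $\varphi$ is a general section of $\zeta-\kappa\delta$. Here
$D=\{e=J=0\}$ is smooth, and so $X_0$ is smooth along $D$. It is smooth
elsewhere by Bertini's theorem. On $D$ we have $u\neq 0$ and
$\xi=\lambda a+\lambda' b$, for unique sections $\lambda,\lambda'$ of
$\nu h/2-\delta$, which have no common zero. Their products with binary forms
in $u$ of weight $(1+\nu/2)h$ generate $\gamma|_D$.

Since $\zeta$ is ample, $b_2(X_0)=2$ and $D$ is connected. By
(\ref{relations}), there is a number $\rho>0$ such that on $Y$,
$$h^4=\rho/(d_1d_2d_3),\qquad h\delta^3=\rho,\qquad
\delta^4=(d_1+d_2+d_3)\rho.$$
Hence on $X_0$,
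$$(sh-t\delta)^3=\rho(\mu s^3-3st^2+\nu t^3).$$
The divisor $D$ has class $\kappa\delta$, and so
$$h\gamma D=\kappa\rho,\qquad \delta\gamma D=-\kappa\rho,\qquad
\gamma^2D=\kappa^2\rho>0.$$
A general member $\Gamma$ of the linear system of $\gamma|_D$ is therefore a
smooth connected curve. Its normal bundle in $X_0$ has degree
$\gamma^2D+\kappa\delta\gamma D=0$. Let $X$ be the blow-up of $X_0$ along
$\Gamma$, with exceptional divisor $E$. Then $b_2(X)=3$, and
$$(sh-t\delta+zE)^3=\rho\big(\mu s^3-3st^2+\nu t^3-3\kappa(s+t)z^2\big).$$
This is equivalent to $F_{\mu,\nu}$. \qed

\begin{corollary}
\label{range}
For rational $\mu$ and $\nu$, the form $F_{\mu,\nu}$ is equivalent to the cup
form of a smooth projective threefold if $\mu>0$ and $-2<\nu<0$, or if $\mu=1$
and $\nu\geq 2$.
\end{corollary}

{\bf Proof. }In the first case, let $r$ be the positive real root of
$\mu r^3=3r-\nu$. Then $\mu r^2>3$ and $(\nu+3)r<3r-\nu$. Take rational
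$d_1,d_2$ close to $r$, and put $d_3=(d_1+d_2-\nu)/(\mu d_1d_2-1)$ and
$k=\mu d_1d_2d_3$. Then $d_3$ is close to $r$, and (b) holds. In the second
case, (a) holds for $d_1=\nu/(\nu^2-1)$, $d_2=d_3=\nu$ and
$k=\nu^3/(\nu^2-1)$. \qed

\begin{theorem}
\label{classification}
An irreducible real ternary cubic form is equivalent to the cup form of a
compact K\"ahler threefold if and only if both of the following hold.

(1) $T=0$, or $S^3/T^2$ is rational.

(2) $S\geq 0$, or $T>0$.

\noindent
Any such threefold is projective.
\end{theorem}

{\bf Proof. }A cup form is defined over $\Q$, which gives (1). By section
\ref{conventions}, the threefold is projective with $H^2=H^{1,1}$, and so
Theorem \ref{inequality} gives (2).

Conversely, put the form in the shape $W_{p,q}$. For $r>0$, this is equivalent
to $W_{r^2p,r^3q}$. So by (1) we can assume that $p$ and $q$ are rational.
(Take $r=|p/q|$ if $pq\neq 0$.) Condition (2) says that $p\leq 0$ or $q<0$.

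Let $\phi(\lambda)=\lambda^3+3p\lambda+q$, and take a rational $\lambda$ with
$\phi(\lambda)>0$ and $\lambda^2+p\neq 0$. Put
$$\epsilon=\phi(\lambda)/(\lambda^2+p),\qquad
\rho=\phi(\lambda)-\epsilon^2\lambda.$$
In the $(x,y)$-plane, the vectors $h=(1,\lambda)$ and $\delta=-h+(0,\epsilon)$
satisfy
$$h^3=\phi(\lambda),\quad h^2\delta=0,\quad h\delta^2=-\rho,\quad
\delta^3=2\rho-\epsilon^2(\lambda-\epsilon),$$
and the $x$-coordinate of $sh-t\delta$ is $s+t$. So if $\rho>0$, then $W_{p,q}$
is equivalent to $F_{\mu,\nu}$ with
$$\mu=\phi(\lambda)/\rho,\qquad \nu=-2+\epsilon^2(\lambda-\epsilon)/\rho.$$

Suppose that $q<0$ or $q^2+4p^3<0$. Then $\phi$ has a positive simple root.
Let $\lambda$ approach this root from the side where $\phi>0$. Then
$\epsilon=O(\phi(\lambda))$, and so $\rho>0$, $\mu$ tends to 1, and $\nu$ tends
to $-2$ from above. Corollary \ref{range} applies.

Suppose next that $p<0$, $q>0$ and $q^2+4p^3\geq 0$. Take $\lambda=0$. Then
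$\rho=q$, $\mu=1$ and $\nu=-2-q^2/p^3\geq 2$, and Corollary \ref{range}
applies again.

The remaining forms are $W_{0,1}$ and $W_{0,0}$. The first comes from a smooth
cubic threefold blown up along a line and at a point off the line. The second
comes from $\P^1\times\P^2$ blown up at a point. \qed

These threefolds also show that, for $h^{1,1}=3$, there is no uniform lower
bound on the curvature of K\"ahler moduli. Indeed, $F_{\mu,\nu}$ has
$S=1+\mu(1+\nu)$. By Wilson's formula (\cite{Wilson}, Theorem 5.1), the
curvature at the nef class $h=(1,0,0)$ is $-2+\mu(1+\nu)/4$. Take $\nu=-3/2$
and $\mu$ large.

{\bf Example. }The classification over $\Q$ is strictly finer. Consider
$$f=x^3+2y^3+4z^3+12xyz,$$
which is $1/3$ of the trace of the cube in $\Q(\sqrt[3]{2})$. Over $\R$ it is
equivalent to $W_{0,1}$, and so it is a real cup form. But no multiple of $f$
is the cup form on $H^2(X,\Q)$ of a K\"ahler threefold $X$.

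To see this, use the real and complex embeddings of the field to write the form
as $a^3+\Re b^3$ on $\R\times\C$. The line $b=0$ contains no nonzero rational
point. We have $\Lambda=\{a\leq 0\}\cup\{b=0\}$, and a K\"ahler class
$\omega=(a_0,b_0)$ has $a_0<0$ and $b_0\neq 0$. So $a\leq 0$ on
$\Lambda_\omega^+$. Also $a\leq 0$ on classes of prime divisors, because they
are rational. By Theorem \ref{big}, $a<0$ on the big cone. But $\beta=(0,b_0)$
satisfies $\beta^2v=\beta\omega v=\omega^2v-a_0^2a>0$ for all $v=(a,b)$ in
$\Lambda_\omega^+$. So $\beta$ is big, a contradiction.

\begin{question}
Which ternary cubic forms over $\Q$ are multiples of the cup form on
$H^2(X,\Q)$ of a smooth projective threefold?
\end{question}

\section{Cubic forms in more variables}

\begin{theorem}
\label{open}
For each $n\geq 3$, there is a nonempty open set of cubic forms on $\R^n$, all
with nonempty index cone, none of which is equivalent to the cup form or the
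intersection form of a compact K\"ahler threefold.
\end{theorem}

There is no such set for $n\leq 2$. The binary cubics with nonzero Hessian are
equivalent to $x^3+y^3$, $x^2y$ or $x^3-3xy^2$. These come from $\P^3$ blown
up at a point, from $\P^2\times\P^1$, and from a cubic threefold blown up along
a line.

To prove the theorem, we can shrink the open set so that it consists of
nonsingular forms. By section \ref{conventions}, it then suffices to exclude
intersection forms. For $n=3$, take a neighborhood of $x^3+y^3+z^3+3xyz$. The
next two lemmas treat $n=4$ and $n\geq 5$.

\begin{lemma}
\label{four}
On $\C^2=\R^4$, consider the form
$$f=\Re z^3+\Re w^3-\ell^3,$$
where $\ell=\ell_1(z)+\ell_2(w)$ is a real linear form of norm $\epsilon$, and
both $\ell_i$ have norm greater than $\epsilon/2$. If $\epsilon$ is small enough,
then $f$ has nonempty index cone and is not the intersection form of a compact
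K\"ahler threefold. The forms equivalent to these contain a nonempty open set.
\end{lemma}

{\bf Proof. }The last statement follows from Sylvester's theorem that a general
complex cubic form in four variables is a sum of five cubes
(\cite{Dolgachev}, section 9.4). Indeed, this says that the map from the five
real linear forms $\Re z$, $\operatorname{Im}z$, $\Re w$, $\operatorname{Im}w$,
$\ell$ to $f$ is generically a submersion.

For $v=(z,w)$, we have
$$Q_v=\Re(zz'^2)+\Re(ww'^2)-\ell(v)\ell(z',w')^2.$$
Let $z$ be a cube root of unity with $\ell_1(z)>0$. At $(z,0)$, $f$ is positive,
and $Q$ has signature $(1,2)$, with kernel spanned by a vector $(0,w')$ such that
$\ell_2(w')=0$. Moving slightly in a direction $(0,w)$ with $\Re(ww'^2)<0$ gives
a point of the index cone.

Let $v=(z,w)\in\Lambda$. Suppose that $\ell(v)<0$, and by symmetry that
$z\neq 0$. Choose $z'$ with $\Re(zz'^2)>0$, and $w'$ with $\Re(ww'^2)\geq 0$ and
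$\ell_2(w')\neq 0$. Then $Q_v$ is positive definite on the span of $(z',0)$ and
$(0,w')$, a contradiction. So $\ell(v)\geq 0$. The first two terms of $Q_v$ have
eigenvalues $\pm|z|$ and $\pm|w|$, and hence
\begin{equation}
\label{thin}
\min(|z|,|w|)\leq\epsilon^2\ell(v).
\end{equation}
It follows that the linear form $\tau=\ell_2+\epsilon^3\ell$ is nonnegative on
$\Lambda$. This is immediate if the minimum is $|w|$. If it is $|z|$, then
$\ell_2(w)\geq(1-\epsilon^3)\ell(v)\geq 0$.

Suppose that a sequence of such forms, with $\epsilon\arrow 0$, consists of
intersection forms. Let $\omega_j$ be K\"ahler classes of norm 1. We pass to
subsequences freely. By (\ref{thin}), after possibly exchanging $z$ and $w$,
$\omega_j$ tends to a point $\omega=(e^{i\phi},0)$. Here $\cos 3\phi\geq 0$, and
after multiplying $z$ by a cube root of unity we have $|\phi|\leq\pi/6$. Let
$\beta_j=(1,w_j)$, where $w_j$ minimizes $\ell_2$ on the unit circle. Then
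$\tau(\beta_j)<0$ for large $j$. By Theorem \ref{big}, there are unit vectors
$v_j\in\Lambda_{\omega_j}^+$ with
\begin{equation}
\label{fail}
\beta_j^2v_j\leq 0\quad\text{or}\quad\beta_j\omega_jv_j\leq 0.
\end{equation}

Let $v$ be the limit of the $v_j$. By (\ref{thin}), each of $v$ and $v+\omega$
has a zero coordinate, and so $v=(e^{i\theta},0)$ for some $\theta$. Since
$v_j^2\omega_j\geq 0$, we have $\cos(2\theta+\phi)\geq 0$. Hence either $\theta$
or $\theta+\pi$ is congruent modulo $2\pi$ to an angle $\theta_0$ with
$|2\theta_0+\phi|\leq\pi/2$. Such an angle has $|\theta_0|\leq\pi/3$ and
$|\theta_0+\phi|\leq\pi/3$.

For large $j$, the vector $b=(1,0)$ has $b^2\omega_j>0$ and $b\omega_j^2>0$. So
$b$ and $v_j$ lie in the same half of the closed positive cone of
$Q_{\omega_j}$, and $b\omega_jv_j\geq 0$. In the limit,
$\cos(\theta+\phi)\geq 0$, and so we can take $\theta=\theta_0$. Then
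$$\beta_j^2v_j\arrow\cos\theta\geq 1/2,\qquad
\beta_j\omega_jv_j\arrow\cos(\theta+\phi)\geq 1/2,$$
contradicting (\ref{fail}). \qed

Now let $n\geq 5$. Write a point of $\R^n$ as $(t,x)$, with
$x=(w,z)\in\R^2\times\R^{n-3}$. Define
$$P_1(z)=\sum_i(-1)^i\,i\,z_i^2,\qquad P_2(z)=\sum_i z_iz_{i+1},\qquad
P_w=w_1P_1+w_2P_2,$$
and let $c(x)=P_w(z)$. For $K>0$, put
$$f_K=Kt^3-3t|x|^2+c(x).$$
The point $(1,0)$ is in the index cone of $f_K$. Let $\Sigma_r$ be the convex
cone $\{|x|\leq rt\}$.

\begin{lemma}
\label{five}
There is a constant $C>0$ such that $\Lambda(f_K)\subset\Sigma_C$ for all $K>0$.
For $K$ large, no form sufficiently close to $f_K$ is the intersection form of a
compact K\"ahler threefold.
\end{lemma}

{\bf Proof. }We first show that for each $x\neq 0$, the quadratic form
$$3c(x,x',x')=P_w(z')+2P_{w'}(z,z')$$
is positive at some $x'$ orthogonal to $x$. If $z=0$, this holds because $P_w$ is
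indefinite. If the linear forms $P_1(z,\cdot)$ and $P_2(z,\cdot)$ are independent,
then the $w'$-plane is isotropic and meets the radical only in 0. So there are at
least two positive eigenvalues, which is enough.

Otherwise, $z$ is a nonzero vector in the kernel of a nontrivial combination
$aP_1+bP_2$. If $a\neq 0$, this form is definite on the span of the even basis
vectors, and definite of the opposite sign on the span of the odd ones, so it is
nondegenerate. Hence $a=0$. It follows that $n-3$ is odd and $z$ is a multiple of
$(1,0,-1,0,1,\ldots)$. The vectors $e_2$ and $e_1+e_3$ are orthogonal to $z$ and
isotropic for $P_2$, and $P_1$ has opposite signs on them. If $w_1\neq 0$, take
one of them as $z'$, with $w'=0$. If $w_1=0$, take $z'=e_1+e_3$ and
$w'=(\pm 1,0)$, using that $P_1(z,z')\neq 0$.

By compactness, there is a $C$ such that for each $x\neq 0$, some unit vector
$x_*$ orthogonal to $x$ has $c(x,x_*,x_*)>|x|/C$. Now
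$$Q_{(t,x)}=Ktt'^2-2t'\langle x,x'\rangle-t|x'|^2+c(x,x',x').$$
If $t<0$, this is positive definite on the $w'$-plane. If $t>0$ and $|x|>Ct$, it
is positive definite on the span of $(1,0)$ and $(0,x_*)$. If $t=0$ and $x\neq 0$,
it is positive definite on the span of $(1,-\eta x)$ and $(0,x_*)$ for small
$\eta>0$. So $\Lambda(f_K)\subset\Sigma_C$.

For $K$ large, the trilinear form of $f_K$ is positive on all triples of nonzero
vectors in $\Sigma_{3C}$. By compactness of the unit sphere, any form $g$ close
enough to $f_K$ has the same property and has $\Lambda(g)\subset\Sigma_{2C}$. So,
whatever the K\"ahler class may be, a vector $\beta$ in $\Sigma_{3C}$ but not in
$\Sigma_{2C}$ contradicts Theorem \ref{big}. \qed

This completes the proof of Theorem \ref{open}.

\section{Higher dimensions}

\begin{theorem}
\label{higher}
For each $d\geq 3$, there is a simply connected closed oriented manifold of real
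dimension $2d$ with the following properties. Its cohomology is concentrated in
even degrees. With $H^{2i}$ taken to be of type $(i,i)$, it satisfies the hard
Lefschetz theorem and the Hodge-Riemann relations for some class in $H^2(\Q)$.
But its cup form is not equivalent to the cup form of any compact K\"ahler
manifold.
\end{theorem}

{\bf Proof. }By Wall's theorem \cite{Wall}, any rational cubic form $g$ has a
positive multiple which is the cup form of a simply connected closed 6-manifold
$M_g$ with torsion-free homology and $b_3=0$. For a class in the index cone, hard
Lefschetz and the Hodge-Riemann relations hold on $M_g$ by definition of that
cone. So they also hold on $M_g\times\C\P^j$, where $j=d-3$. For $j=0$, take
$g=x^3+y^3+z^3+3xyz$. We can therefore assume that $j\geq 1$.

Fix $n=5$ in Lemma \ref{five}. For each $K$, choose a nonsingular rational form
$g$ within distance 1 of $f_K$, with nonempty index cone and with
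$\Lambda(g)\subset\Sigma_{2C}$. The cup form of $M_g\times\C\P^j$ is a positive
multiple of $g(v)s^j$. Suppose that for arbitrarily large $K$, this is the cup form
of a compact K\"ahler manifold $X$.

The circle action of section \ref{conventions} preserves the factors $g$ and $s$,
since the circle has no nontrivial real characters. As $g$ is nonsingular, the
action is trivial, and $X$ is projective with $H^2=H^{1,1}$. Let $\omega=(v_0,s_0)$
be an ample class. Using the symmetry $(v,s)\mapsto((-1)^jv,-s)$ and scaling, we can
take $s_0=1$. By the Lefschetz hyperplane theorem, a complete intersection threefold
in $X$ has intersection form a positive multiple of
$$\Phi(v,s)=v^3+3js\,v_0v^2+3\binom j2s^2\,v_0^2v+\binom j3s^3\,v_0^3,$$
where the products on the right are those of $g$. On the hyperplane $s'=0$, the form
$Q_{(v,s)}$ of $\Phi$ equals the form $Q_{v+jsv_0}$ of $g$. Therefore
\begin{equation}
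\label{project}
(v,s)\in\Lambda(\Phi)\quad\Longrightarrow\quad v+jsv_0\in\Sigma_{2C}.
\end{equation}
In particular, $v_0\in\Sigma_{2C}$. Also $v_0\neq 0$, because $\omega^d>0$. After
rescaling $v$, we have $v_0=(1,x_0)$ with $|x_0|\leq 2C$.

Write $v=(t,x)$. As $K\arrow\infty$, the forms $\Phi/K$ converge to a form
$\Phi_\infty$ in $t$ and $s$ alone. It is the form of a complete intersection
threefold in $\P^3\times\P^j$ cut out by divisors of class $(1,1)$. So $(1,1)$ lies
in the index cone of the binary cubic $\Phi_\infty$. By (\ref{project}), the
projections to the $(t,s)$-plane of the unit vectors in $\Lambda_\omega^+$ stay away
from 0. Any limit $u$ of these projections satisfies $u^2(1,1)\geq 0$ and
$u(1,1)^2\geq 0$ for $\Phi_\infty$. Since $u\neq 0$, the second inequality is strict.

Fix a vector $x_1$ with $|x_1|>4C(j+1)$, and let $\beta=(1,x_0+x_1,1)$. Both $\beta$
and $\omega$ are bounded and project to $(1,1)$. By the previous paragraph, $\beta$
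satisfies the hypothesis of Theorem \ref{big} once $K$ is large. So (\ref{project})
gives $(j+1)v_0+(0,x_1)\in\Sigma_{2C}$. This contradicts the choice of $x_1$. \qed

\begin{thebibliography}{99}

\bibitem{BG} S.~Bloch and D.~Gieseker. The positivity of the Chern classes of an
ample vector bundle. {\it Invent.\ Math.\ }{\bf 12} (1971), 112--117.

\bibitem{Boucksom} S.~Boucksom. On the volume of a line bundle.
{\it Internat.\ J.\ Math.\ }{\bf 13} (2002), 1043--1063.

\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell. The
pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
Kodaira dimension. {\it J.\ Algebraic Geom.\ }{\bf 22} (2013), 201--248.

\bibitem{DP} J.-P.~Demailly and M.~P\u{a}un. Numerical characterization of the
K\"ahler cone of a compact K\"ahler manifold. {\it Ann.\ of Math.\ }{\bf 159}
(2004), 1247--1274.

\bibitem{Dolgachev} I.~Dolgachev. {\it Classical algebraic geometry: a modern
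view. }Cambridge (2012).

\bibitem{OV} C.~Okonek and A.~van de Ven. Cubic forms and complex 3-folds.
{\it Enseign.\ Math.\ }{\bf 41} (1995), 297--333.

\bibitem{Tosatti} V.~Tosatti. Transcendental Morse inequality on K\"ahler
manifolds. arXiv:2608.30153.

\bibitem{Totaro} B.~Totaro. The curvature of a Hessian metric.
{\it Internat.\ J.\ Math.\ }{\bf 15} (2004), 369--391.

\bibitem{Voisin} C.~Voisin. Hodge structures on cohomology algebras and geometry.
{\it Math.\ Ann.\ }{\bf 341} (2008), 39--69.

\bibitem{Wall} C.~T.~C.~Wall. Classification problems in differential topology V.
On certain 6-manifolds. {\it Invent.\ Math.\ }{\bf 1} (1966), 355--374.

\bibitem{Wilson} P.~M.~H.~Wilson. Sectional curvatures of K\"ahler moduli.
{\it Math.\ Ann.\ }{\bf 330} (2004), 631--664.

\bibitem{WilsonS} P.~M.~H.~Wilson. Some geometry and combinatorics for the
$S$-invariant of ternary cubics. arXiv:math/0407259.

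\bibitem{WilsonCY} P.~M.~H.~Wilson. The topology of Calabi-Yau threefolds with
Picard number three. arXiv:2202.05202.

\bibitem{WN} D.~Witt Nystr\"om. Duality between the pseudoeffective and the movable
cone on a projective manifold. With an appendix by S.~Boucksom.
{\it J.\ Amer.\ Math.\ Soc.\ }{\bf 32} (2019), 675--689.

\end{thebibliography}
\end{document}
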